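\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\RB}{\mathbb R}
\newcommand{\ZB}{\mathbb Z}
\newcommand{\TB}{\mathbb T}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\JS}{\mathcal S}
\newcommand{\GS}{\mathsf G}
\newcommand{\g}{\mathrm g}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Which hierarchies of holonomy groupoids occur on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
MacDonald associated to each foliated bundle a tower of surjections between jet holonomy groupoids, with a germinal groupoid on top. We determine all the patterns in which these surjections can fail to be isomorphisms over a closed manifold, in every codimension and in both the smooth and the real analytic categories. For smooth foliated bundles every pattern occurs. For the hierarchy of the foliation itself there is exactly one restriction: in codimension one, infinitely many failures force a failure at the bottom or at the top of the tower. Analyticity only excludes failure at the top. We also show that every countable group of germs of diffeomorphisms is a holonomy group of a foliation of a closed manifold, which identifies all the towers of isotropy groups of such foliations.
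\end{abstract}

\tableofcontents

\section{Introduction}

The holonomy groupoid of a foliation \cite{wink,phillips} identifies two leafwise paths when they induce the same germ of a transverse diffeomorphism. Retaining only a jet of this germ gives a smaller groupoid, which is diffeological but need not be a manifold. MacDonald \cite[Theorem 1.4]{mac} proved that, for any foliated bundle $B\to M$, parallel transport of germs and jets of sections produces a \emph{hierarchy} of diffeological groupoids
\begin{equation}\label{tower}
\HH^{\g}_B\longrightarrow\HH^\infty_B\longrightarrow\cdots\longrightarrow\HH^{k}_B\longrightarrow\HH^{k-1}_B\longrightarrow\cdots\longrightarrow\HH^0_B,
\end{equation}
and he later extended the construction to singular foliations \cite{mac2}. His theorem provides the morphisms and their surjectivity onto the finite levels, but does not say which of them have a kernel. In this paper we find all the possibilities when $M$ is closed.

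Call $k\geq1$ a \emph{jump} of $B$ if $\HH^k_B\to\HH^{k-1}_B$ is not an isomorphism, and call $\infty$ a jump if $\HH^\g_B\to\HH^\infty_B$ is not an isomorphism. The jumps of a foliation $\FF$ are those of the trivial line bundle. They are the orders of tangency to the identity of the nontrivial holonomy germs of $\FF$. Write $\Sigma$ for the closed orientable surface of genus two and $\TB^q$ for the $q$-torus. Our main result is the following.

\begin{thm}[Theorem \ref{classification}]\label{main}
Let $q\geq1$, and let $S$ be any subset of $\{1,2,\dots\}\cup\{\infty\}$.
\begin{enumerate}
\item There is a codimension $q$ foliation of $\Sigma\times\TB^q$, with all leaves dense, whose transverse frame bundle has jump set $S$.
\item $S$ is the jump set of a codimension $q$ foliation of a closed manifold if and only if $q\geq2$, or $S$ is finite, or $1\in S$, or $\infty\in S$.
\item In both items, the example can be taken real analytic if and only if $\infty\notin S$.
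\end{enumerate}
\end{thm}

For instance, there is a real analytic foliation of a closed $3$-manifold whose frame bundle jumps exactly at the primes. None of its finite jet groupoids is a Lie groupoid.

The difficulty lies in the compactness of $M$. Near a single leaf, holonomy can be prescribed freely by suspension \cite{haefliger}, and its finite jets along a single submanifold are studied in \cite{bpw,francis}. On a closed manifold, finitely many transition maps generate the holonomy of all the leaves, and every leaf contributes to the jump set. Haefliger's realisation problem, studied in \cite{meigniez1,meigniez2}, starts from a compactly generated pseudogroup. Here the pseudogroup itself has to be found.

The paper is organised as follows. Section \ref{background} recalls the hierarchy and relates its jumps to the existence of Lie groupoid structures and to the projective limit. In Section \ref{jets} we prescribe jets of holonomy on countably many leaves while keeping control of all the other leaves. Let $\GS_\g$ be the group of germs of diffeomorphisms of $(\RB^q,0)$, and $\GS_k$ the group of their $k$-jets.

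\begin{thm}[see Theorem \ref{jetthm}]
Let $(G_i)$ be a countable family of countable groups $G_i\subset\GS_{k_i}$, where $1\leq k_i\leq\infty$. There is a codimension $q$ foliation of a closed $(q+2)$-manifold with distinct leaves $L_i$ such that the $k_i$-jets of the holonomy of $L_i$ form the group $G_i$. On every other leaf the holonomy group is cyclic and is faithfully represented by its $1$-jets. If all the $k_i$ are finite, the foliation can be taken real analytic.
\end{thm}

The proof alternates between creating degenerate fixed points and removing unwanted ones. The removal is a transversality argument of Kupka--Smale type; generic pseudogroups with cyclic stabilisers are studied in \cite{mrr,rr}. Degenerate periodic points were produced by composing germs, for smooth semigroup actions on the interval, by Asaoka, Shinohara and Turaev \cite{ast}. We keep one generator equal to a minimal translation. This allows both operations to be carried out with trigonometric polynomials, in every dimension.

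In Section \ref{germs} we prescribe the top of the tower as well, in the smooth category and without controlling the remaining leaves.

\begin{thm}[Theorem \ref{germthm}]
Every countable family of countable subgroups of $\GS_\g$ is realised by the holonomy groups of distinct leaves of one codimension $q$ foliation of a closed $(q+2)$-manifold, all of whose leaves are dense.
\end{thm}

Holonomy groups are always countable, and those of one-dimensional leaves are cyclic. So neither the class of groups nor the dimension can be improved.

Section \ref{codimone} establishes the restriction in Theorem \ref{main}.

\begin{thm}[Theorem \ref{finite}]
If neither $1$ nor $\infty$ is a jump of a codimension one foliation of a closed manifold, then only finitely many leaves have nontrivial holonomy, and each of them contributes exactly one jump.
\end{thm}

This statement is in the spirit of the theory of levels, and particularly of its application to analytic foliations by Cantwell and Conlon \cite{cc,candel}. We give a direct proof using the classical distortion estimates of Schwartz and Sacksteder \cite{schwartz,sacksteder}. Section \ref{final} assembles the classification.

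\section{Background on the hierarchy}\label{background}

\subsection{Jet holonomy groupoids}

Foliations are regular and smooth, and finite sets count as countable. Let $(M,\FF)$ have codimension $q$. A \emph{foliated bundle} is a fibre bundle $B\to M$ with an involutive distribution $T\FF_B$ that projects isomorphically onto $T\FF$ at each point. We assume that the fibre $F$ has positive dimension. We also assume, as the construction in \cite{mac} requires, that leafwise paths lift to $\FF_B$ with any initial point. A local section is \emph{distinguished} if its differential sends $T\FF$ into $T\FF_B$.

Leafwise paths transport germs of distinguished sections, and hence also their jets. For $k=0,1,\dots,\infty$, the groupoid $\HH^k_B$ is the diffeological quotient of the space of leafwise paths that identifies paths with the same transport on $k$-jets. Using germs gives $\HH^\g_B$. Thus $\HH^\infty_B$ is, as a set, the image of $\HH^\g_B$ in $\varprojlim\HH^k_B$. All these groupoids are quotients of one space, so a morphism in \eqref{tower} is an isomorphism of diffeological groupoids as soon as it is injective. We denote the set of jumps by $\JS(B)$.

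Let $\gamma$ be a leafwise loop at $x$. Choose a transversal through $x$ with coordinate $y\in\RB^q$ centred at $x$, and trivialise $B$ over it. Transport along the paths neighbouring $\gamma$ gives a map
\[
\Phi_\gamma(y,z)=(h(y),\phi(y,z)),\qquad z\in F,
\]
where $h$ is the usual holonomy of $\gamma$.

\begin{lemma}\label{kernel}
For $0\leq k\leq\infty$, the loop $\gamma$ is a unit of $\HH^k_B$ if and only if $\Phi_\gamma$ has the $k$-jet of the identity at every point of $B_x$. If $\Phi_\gamma$ is the identity near $B_x$, then $\gamma$ is a unit of $\HH^\g_B$.
\end{lemma}

\begin{proof}
Germs of distinguished sections at $x$ correspond to germs $\sigma:(\RB^q,0)\to F$. The transport $\sigma'$ of $\sigma$ satisfies $\sigma'(h(y))=\phi(y,\sigma(y))$, which gives both sufficient conditions. Suppose that every $k$-jet is fixed, where we may take $k$ finite. Constant $\sigma$ show that $\phi(y,z)=z+O(|y|^{k+1})$, locally uniformly in $z$. Hence $\sigma\circ h$ and $\sigma$ have the same $k$-jet for every $\sigma$. Since $\dim F>0$, the $k$-jet of $h$ is the identity.
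\end{proof}

The \emph{order} of a nontrivial germ $h\in\GS_\g$ is the least $k$ for which $j^kh\neq\id$. It is $\infty$ if there is no such $k$.

\begin{ex}\label{frame}
For $B=M\times\RB$ we have $\phi(y,z)=z$. We write $\HH^k(\FF)$ and $\JS(\FF)$ in this case. The isotropy groups of $\HH^k(\FF)$ are the images of the holonomy groups in $\GS_k$, and $\JS(\FF)$ is the set of orders of nontrivial holonomy germs.

For the transverse frame bundle $\Fr(\FF)$ we have $\phi(y,z)=Dh(y)z$. Its $k$-th groupoid is therefore $\HH^{k+1}(\FF)$, and with the convention $\infty+1=\infty$,
\begin{equation}\label{shift}
\JS(\Fr(\FF))=\{k\geq1:k+1\in\JS(\FF)\}.
\end{equation}
For both bundles, all germs of distinguished sections are fixed exactly when $h=\id$. So $\HH^\g_B$ is the usual holonomy Lie groupoid, as in \cite[Theorem 1.2]{mac}.
\end{ex}

\subsection{What the jumps determine}

The first item below is a version of the minimality of the holonomy groupoid \cite{phillips}.

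\begin{prop}\label{basic}
Let $B$ be a foliated bundle.
\begin{enumerate}
\item If $\HH^k_B$ is a possibly non-Hausdorff Lie groupoid, then $\HH^\g_B\to\HH^k_B$ is an isomorphism. The converse holds for the bundles of Example \ref{frame}.
\item The map $\HH^\g_B\to\varprojlim\HH^k_B$ is surjective if and only if, over each leaf, only finitely many morphisms in \eqref{tower} fail to be injective.
\item If $B$ is a real analytic foliated bundle, then $\infty\notin\JS(B)$.
\end{enumerate}
\end{prop}

\begin{proof}
The charts of the monodromy groupoid come from smooth families of leafwise paths, so its projection $Q$ onto $\HH^k_B$ is a subduction. Suppose that $\HH^k_B$ is a manifold. Then $Q$ has local sections. It is also an immersion, because the range and source of the monodromy groupoid define an immersion into $M\times M$ that factors through $Q$. Thus $Q$ is a local diffeomorphism. If $Q(\gamma)$ is the unit at $x$, composing the unit section with a local inverse of $Q$ shows that the paths neighbouring $\gamma$ are loops with trivial transport. Hence $\Phi_\gamma=\id$ near $B_x$, and Lemma \ref{kernel} applies. The converse follows from Example \ref{frame}.

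The isotropy groups over a leaf are quotients of its fundamental group, so they are countable. A tower of surjective homomorphisms, infinitely many of which have a nontrivial kernel, has uncountable limit. A tower that is eventually constant has its eventual value as limit. This proves item 2. Item 3 follows from Lemma \ref{kernel}, since $\Phi_\gamma$ is analytic.
\end{proof}

\section{Prescribing jets of holonomy}\label{jets}

\subsection{Suspensions and their graphs}

Let $\TB=\TB^q=\RB^q/\ZB^q$. Fix a translation $R(x)=x+\omega$ for which $A:=\ZB\omega$ is dense in $\TB$. The group $\pi_1(\Sigma)$ surjects onto the free group of rank two. For $f\in\Diff(\TB)$, send the free generators to $R$ and $f$, and let $\FF_f$ be the suspension of this action.

The foliation $\FF_f$ has codimension $q$ and lives on a $\TB$-bundle over $\Sigma$. It is real analytic if $f$ is. The bundle is pulled back from a wedge of two circles, so it is diffeomorphic to $\Sigma\times\TB$ if $f$ is isotopic to the identity. The leaves correspond to the orbits of $\langle R,f\rangle$ and are all dense. The holonomy groups are the groups of germs of the stabilisers.

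For $x\in\TB$, define $f_x\in\GS_\g$ by $f_x(t)=f(x+t)-f(x)$.

\begin{defn}
The graph $\Gamma_f$ has vertex set $\TB/A$ and edge set $\TB$, the edge $x$ going from $[x]$ to $[f(x)]$. The \textbf{holonomy} of a walk crossing the edges $x_1,\dots,x_n$ in the directions $\epsilon_1,\dots,\epsilon_n\in\{\pm1\}$ is the germ $(f_{x_n})^{\epsilon_n}\cdots(f_{x_1})^{\epsilon_1}$.
\end{defn}

The powers of $R$ act transitively on each coset of $A$, and $R_x=\id$ for all $x$. So the components of $\Gamma_f$ correspond to the leaves, and the holonomy group of a leaf is the image of the fundamental group of its component.

A \emph{circuit} is a nonempty, cyclically reduced closed walk with a chosen first step. Put $p_i=x_i$ if $\epsilon_i=1$, and $p_i=f(x_i)$ otherwise. With indices modulo $n$, we have $p_{i+1}=f^{\epsilon_i}(p_i)+a_i$ for some $a_i\in A$. We call $w=(\epsilon_i,a_i)_{i=1}^n$ the \emph{type} of the circuit and $p_1$ its \emph{initial point}.

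Being cyclically reduced means that $a_i\neq0$ whenever $\epsilon_{i+1}=-\epsilon_i$, which is a condition on $w$ alone. There are countably many types. The circuits of type $w$ correspond, through their initial points, to the fixed points of the composite $w_f$ of the maps $p\mapsto f^{\epsilon_i}(p)+a_i$.

\begin{defn}
A circuit is \textbf{elementary} if it consists of one or more repetitions of a closed walk that uses no edge twice, and if $1$ is not an eigenvalue of the derivative of its holonomy. We denote by $N_w(f)$ the set of initial points of non-elementary circuits of type $w$.
\end{defn}

\begin{lemma}\label{usc}
If $O$ is an open set containing $N_w(f)$, then $N_w(f')\subset O$ for all $f'$ sufficiently $C^1$-close to $f$.
\end{lemma}

\begin{proof}
By compactness of $\TB$, it suffices to show that the condition $p\notin N_w(f)$ is open in $(f,p)$. This is clear where $w_f(p)\neq p$. Otherwise $w=u^m$ and $u_f(p)=p$, the circuit of type $u$ at $p$ has distinct edges, and both $Dw_f(p)-1$ and $Du_f(p)-1$ are invertible. For $f'$ near $f$, each of $w_{f'}$ and $u_{f'}$ has a unique fixed point near $p$, so these points coincide. Distinctness of the edges and the eigenvalue condition persist.
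\end{proof}

\subsection{Two perturbation lemmas}

We perturb $f$ to $f+P$, where $P:\TB\to\RB^q$ is a trigonometric polynomial. We measure $P$ by its supremum $\|P\|$ on the complex strip $|\operatorname{Im}z|\leq1$. This norm controls every $C^k$ norm.

We use Hermite interpolation in the following form. Let $\varrho(x)=\sum_a\sin^2(\pi x^a)$, and let $x_1,\dots,x_n$ be different from $x_0$. Multiply $\prod_{i=1}^n\varrho(x-x_i)^{k+1}$ by a polynomial of degree at most $k$ in the functions $\sin2\pi(x^a-x_0^a)$. This gives a $P$ with any prescribed $k$-jet at $x_0$ and zero $k$-jet at the other $x_i$. Hence, for fixed $n$ and $k$:
\begin{itemize}
\item[(I1)] one finite-dimensional space of trigonometric polynomials realises all $k$-jets at any $n+1$ distinct points;
\item[(I2)] while $x_1,\dots,x_n$ stay away from $x_0$, the norm $\|P\|$ is at most a constant times the size of the jet prescribed at $x_0$, even if $x_1,\dots,x_n$ approach one another.
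\end{itemize}

The first lemma removes unwanted holonomy.

\begin{lemma}\label{clean}
Let $f\in\Diff(\TB)$, let $E\subset\TB$ be finite, let $k\geq1$, and fix finitely many types. There are arbitrarily small $P$, with zero $k$-jet on $E$, such that every non-elementary circuit of $\Gamma_{f+P}$ of one of these types has all its edges in $E$.
\end{lemma}

\begin{proof}
Let $n$ bound the lengths of the types. Take a space as in (I1) for $|E|+n$ points, and let $\mathcal V$ be a small open ball about $0$ in the subspace with zero $k$-jets on $E$. We show that almost every $P\in\mathcal V$ has the required property.

Call an edge \emph{new} if it is not in $E$, and a vertex \emph{new} if it is not an end of an edge of $E$. These notions do not depend on $P$. Consider a circuit of length at most $n$, with $e\geq1$ distinct new edges and $v$ distinct new vertices. The circuit uses at least two half-edges at each new vertex, and these belong to new edges. Thus $v\leq e$. If $v=e$, then all ends of its new edges are new, and each new vertex has valence two in its support. By connectedness, the circuit then runs some number $m$ of times around an embedded cycle of new edges.

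Choose representatives $z=(z_1,\dots,z_v)\in\TB^v$ of the new vertices. Each new edge $x_j$, and each image $y_j=(f+P)(x_j)$, either has the form $z_l+a$ with $a\in A$, or belongs to the countable set $(E\cup f(E))+A$. So there are only countably many possible lists of functions $x_j(z),y_j(z)$. Fix one, and restrict $z$ to the open set on which the $x_j(z)$ are distinct and outside $E$. By (I1), the map
\[
(P,z)\longmapsto\Big((f+P)(x_j(z))-y_j(z),\ D(f+P)(x_j(z))\Big)_{j=1}^e\in(\TB\times\mathrm{GL}_q(\RB))^e
\]
is a submersion. The locus where all its $\TB$-components vanish has dimension $\dim\mathcal V+q(v-e)$. If $v<e$, this locus projects to a null set in $\mathcal V$.

If $v=e$ and the circuit is not elementary, then the suitably ordered derivatives $D_j$ also satisfy
\[
\det\big((D_e^{\epsilon_e}\cdots D_1^{\epsilon_1})^m-1\big)=0.
\]
This defines an algebraic subset of $\mathrm{GL}_q(\RB)^e$, and rescaling $D_1$ shows that it has empty interior. It is therefore a finite union of submanifolds of positive codimension, and the corresponding $P$ again form a null set. A countable union of null sets is null.
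\end{proof}

The second lemma creates prescribed holonomy.

\begin{lemma}\label{create}
Let $f\in\Diff(\TB)$, $1\leq k<\infty$ and $g\in\GS_k$, where $g$ preserves orientation if $f$ does. Fix a finite set $E\subset\TB$, a nonempty open set $O\subset\TB\setminus E$, a vertex $v$, a finite set $V$ of vertices, and an integer $n_0$. There are arbitrarily small $P$, with zero $k$-jet on $E$, such that $\Gamma_{f+P}$ contains an embedded cycle based at $v$ with the following properties.
\begin{enumerate}
\item Its length is at least $n_0$, its edges lie in $O$, and its other vertices lie outside $V$.
\item Its first edge is crossed positively, and its holonomy has $k$-jet $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
All perturbations below have zero $k$-jet on $E$, and we keep the name $f$ for the perturbed map. Put $J(x)=j^kf_x\in\GS_k$.

We first arrange that the values of $J$ generate an open subgroup. The Lie algebra $\mathfrak g_k$ of $\GS_k$ consists of the $k$-jets of vector fields vanishing at $0$. The logarithmic derivative $J(x)^{-1}\partial_1J(x)\in\mathfrak g_k$ equals $\Xi(j^{k+1}f_x)$, where
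\[
\Xi(u)=j^k\big[t\mapsto Du(t)^{-1}\big(\partial_1u(t)-\partial_1u(0)\big)\big].
\]
The map $\Xi$ is rational in the coefficients of $u$. Its derivative at the identity is $Q\mapsto\partial_1Q-\partial_1Q(0)$, which is onto $\mathfrak g_k$. So $\Xi$ sends no nonempty open set into a hyperplane.

Choose distinct points $z_1,\dots,z_d\in O$, where $d=\dim\GS_k$. By (I1), a small perturbation makes the logarithmic derivatives at these points a basis of $\mathfrak g_k$. The map $(z_i')\mapsto\prod_iJ(z_i)^{-1}J(z_i')$ is then a submersion at $(z_i)$. Take a point $x_0\in O$ different from the $z_i$, and an open neighbourhood $K\subset O$ of the $z_i$ with $x_0\notin\overline K$. The group generated by $J(K)$ is open. It therefore contains the identity component of $\GS_k$, which consists of the orientation-preserving jets, and it is all of $\GS_k$ if $f$ reverses orientation. Hence
\begin{equation}\label{product}
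g=J(x_n)^{\epsilon_n}\cdots J(x_1)^{\epsilon_1}J(x_0)
\end{equation}
for some $x_1,\dots,x_n\in K$. Inserting cancelling pairs, we may assume that $n\geq n_0$.

It remains to join these edges into a cycle. Put $\epsilon_0=1$ and $v_0=v_{n+1}=v$, and choose distinct vertices $v_1,\dots,v_n$ outside $V\cup\{v\}$. Every vertex is a dense subset of $\TB$. So there are distinct points $x_i'\in O$, arbitrarily close to the $x_i$, with $x_i'\in v_i$ if $\epsilon_i=1$ and $x_i'\in v_{i+1}$ if $\epsilon_i=-1$.

At these points \eqref{product} holds up to a small error. Remove the error by changing $J(x_0')$, keeping the $k$-jets at the other $x_i'$. By (I2), the size of this perturbation tends to zero as the $x_i'$ tend to the $x_i$. Now fix the $x_i'$. By (I1) and density, a further arbitrarily small perturbation moves $f(x_i')$ into $v_{i+1}$ if $\epsilon_i=1$, and into $v_i$ if $\epsilon_i=-1$, without changing any $J(x_i')$. The edges $x_0',\dots,x_n'$ form the required cycle.
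\end{proof}

\subsection{The construction}

\begin{thm}\label{jetthm}
Let $I$ be a countable set. For each $i\in I$, let $(g_{ij})_j$ be a nonempty countable family of jets $g_{ij}\in\GS_{k_{ij}}$, where $1\leq k_{ij}\leq\infty$. There is $f\in\Diff(\TB)$ for which $\FF_f$ has distinct leaves $L_i$ such that:
\begin{enumerate}
\item the holonomy group of $L_i$ is freely generated by germs whose $k_{ij}$-jets are the $g_{ij}$;
\item the holonomy group of every other leaf is trivial, or is generated by one germ whose derivative has no root of unity as an eigenvalue.
\end{enumerate}
If all the $k_{ij}$ are finite, $f$ can be taken real analytic. If all the $g_{ij}$ preserve orientation, $f$ can also be taken isotopic to the identity.
\end{thm}

\begin{proof}
List the given jets as $g_n\in\GS_{k_n}$, $n=1,2,\dots$, and let $i_n\in I$ be the index to which $g_n$ belongs. List the types as $w_1,w_2,\dots$. Let $f_0$ be the identity if all the jets preserve orientation, and a linear reflection otherwise.

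We construct diffeomorphisms $f_n$ and embedded cycles $c_n$, with $c_n$ based at a vertex $v_{i_n}$. After stage $n$, the cycles $c_1,\dots,c_n$ lie in $\Gamma_{f_n}$. The holonomy of $c_j$ then agrees with $g_j$ to order $k_j$ if $k_j$ is finite, and to order $n+1$ otherwise. Let $k$ be the largest of these orders for $j\leq n$. Stage $n$ has three steps.
\begin{enumerate}
\item[(a)] For each $j<n$ with $k_j=\infty$, correct the holonomy of $c_j$ in order $n+1$. To do so, add $\chi((x-x_0)/r)Q(x-x_0)$ to the map. Here $x_0$ is the first edge of $c_j$, $\chi$ is a cutoff equal to $1$ near $0$, and $Q$ is the appropriate homogeneous polynomial of degree $n+1$. For small $r$ this affects no other edge of the cycles, and its $C^n$ norm is $O(r)$.
\item[(b)] If $v_{i_n}$ has not yet been chosen, take a vertex outside the existing cycles. Use Lemma \ref{create} to create $c_n$, of length at least $n$, with its other vertices outside the existing cycles. For the $k$-jet of its holonomy take any jet that agrees with $g_n$ to the required order. Keep the $k$-jets on the existing cycles. Omit this step if the list of jets is exhausted.
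\item[(c)] Apply Lemma \ref{clean} to $w_1,\dots,w_n$, with $E$ the set of edges of $c_1,\dots,c_n$.
\end{enumerate}
Start with a small $\varepsilon_0>0$. After stage $n$, use Lemma \ref{usc} to choose $0<\varepsilon_n<\varepsilon_{n-1}/2$ with the following property: each smooth map $f'$ within $C^1$-distance $2\varepsilon_n$ of $f_n$ is a diffeomorphism, and $N_{w_m}(f')$ lies in the $1/n$-neighbourhood of $N_{w_m}(f_n)$ for all $m\leq n$. Make the perturbation at stage $n+1$ smaller than $\varepsilon_n$ in the $C^{n+1}$ norm. If all the $k_j$ are finite then step (a) never occurs, and we also make the perturbation smaller than $\varepsilon_n$ in the norm $\|\cdot\|$.

The $f_n$ converge in $C^\infty$ to a diffeomorphism $f$ isotopic to $f_0$, which is analytic if all the $k_j$ are finite. The union $C$ of the cycles is a subgraph of $\Gamma_f$. It is a disjoint union of bouquets $C_i$ based at the $v_i$, and the holonomy of $c_j$ has $k_j$-jet $g_j$.

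We claim that every non-elementary circuit of $\Gamma_f$ lies in $C$. A circuit in $C$ that uses an edge of $c_j$ crosses all of $c_j$, so has length at least $j$. For each type $w$, the set $Z_w$ of initial points of circuits of type $w$ in $C$ is therefore finite. By step (c), $N_w(f_n)\subset Z_w$ for all large $n$. So $N_w(f)$ lies within $1/n$ of $Z_w$ for all large $n$, and $N_w(f)\subset Z_w$. This proves the claim.

In particular $N_w(f)$ is finite, so $w_f$ is not the identity on any nonempty open set. Holonomy is thus injective on the fundamental group of each component.

A subgraph homeomorphic to a figure eight, a theta or a dumbbell carries a circuit that uses all its edges, but not all equally often. In the evident notation these circuits are $aab$, $ab^{-1}ac^{-1}$ and $aebe^{-1}$. They are not elementary, so all such subgraphs lie in $C$.

Suppose that a component contains at least two embedded cycles. Each of its embedded cycles then lies in a subgraph of one of these three shapes, and any two disjoint ones lie in a common dumbbell. Hence they all lie in a single $C_i$. It follows that the $C_i$ lie in distinct components, and that each $C_i$ contains all the embedded cycles of its component. So $C_i$ carries the whole fundamental group of that component, which proves item 1.

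Any other component contains at most one embedded cycle, and all the repetitions of that cycle are elementary. This proves item 2.
\end{proof}

\section{Prescribing germs of holonomy}\label{germs}

To prescribe germs we must fix $f$ on open sets. The dense orbits return to these sets, where no further perturbation is possible. We therefore begin by constructing a supply of diffeomorphisms that cannot create unwanted holonomy, however they are composed.

\subsection{A dense group with prescribed stabilisers}

Let $X$ be a countable disjoint union of copies of $\TB$. The group $\Diff(X)$ is Polish for the topology of $C^\infty$ convergence of maps and their inverses on each component. The next lemma adapts the usual proof that generic transformations generate free groups \cite{ghys}.

\begin{lemma}\label{generic}
Let $\Lambda\subset\Diff(X)$ be a countable group and $Y\subset X$ a countable set. For a residual set of $a\in\Diff(X)$, any element of $\langle\Lambda,a\rangle$ that sends a point $y\in Y$ into $Y$ has the same germ at $y$ as an element of $\Lambda$.
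\end{lemma}

\begin{proof}
We may assume that $Y$ is $\Lambda$-invariant. Let $Z$ be the union of $Y$ and the boundaries of the fixed sets of the elements of $\Lambda$. It is a countable union of closed nowhere dense sets. An element of $\Lambda$ that fixes a point outside $Z$ is the identity near that point.

A word $\lambda_na^{\epsilon_n}\cdots\lambda_1a^{\epsilon_1}\lambda_0$ and a point $z_0\in Y$ define a trajectory by $y_j=\lambda_j(z_j)$ and $z_j=a^{\epsilon_j}(y_{j-1})$. Say that it \emph{backtracks} at $j$, where $1\leq j<n$, if $\epsilon_{j+1}=-\epsilon_j$ and $y_j=z_j$. We claim that, for generic $a$, every trajectory with $n\geq1$ and no backtracking satisfies
\[
z_n\notin Z\cup\Lambda z_1\cup\dots\cup\Lambda z_{n-1}.
\]

We use induction on $n$. Fix the word and $z_0$. Absence of backtracking is an open condition on $a$, and failure of the conclusion is a countable union of closed conditions. It suffices to show that none of these closed conditions holds throughout a nonempty open set of $a$ without backtracking.

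In such an open set, choose $a$ satisfying the claim for shorter words. Then $z_0,\dots,z_{n-1}$ lie in distinct $\Lambda$-orbits. Step $j<n$ uses the value of $a^{\epsilon_n}$ at $y_{j-1}$ if $\epsilon_j=\epsilon_n$, and at $z_j$ otherwise. None of these points is $y_{n-1}$, because the orbits are distinct and there is no backtracking. Modifying $a^{\epsilon_n}$ near $y_{n-1}$ therefore moves $z_n$ to any nearby point and preserves the earlier trajectory. This proves the claim.

Now take such a generic $a$, and represent the germ in the statement by a word with $n$ minimal. If $n\geq1$ the trajectory must backtrack, since $z_n\in Y$. At the first backtrack $j$ we have $z_j\notin Z$, so $\lambda_j$ is the identity near $z_j$. We may then delete $a^{-\epsilon_j}\lambda_ja^{\epsilon_j}$ from the word, contradicting minimality.
\end{proof}

\begin{lemma}\label{dense}
Let $(G_i)$ be a countable family of countable subgroups of $\GS_\g$. There is a countable dense subgroup $\Lambda\subset\Diff(\TB)$ containing $R$, and there are points $p_i$ in distinct $\Lambda$-orbits, such that the group of germs of the stabiliser of $p_i$ is conjugate to $G_i$.
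\end{lemma}

\begin{proof}
Let $X$ be the disjoint union of $\TB$ and copies $\TB_i$ of it, with origins $o_i$. Extend each element of $G_i$ to a diffeomorphism of $\TB_i$ fixing $o_i$. This is possible by the disc theorem, since the torus has a reflection. Together with $R$, and extended by the identity on the other components, these maps generate a countable subgroup of $\Diff(X)$.

Apply Lemma \ref{generic} repeatedly with $Y=\{o_i\}$, adjoining one element from each member of a countable base of $\Diff(X)$. The result is a countable dense group. The $o_i$ lie in distinct orbits of this group, and their stabilisers still have groups of germs $G_i$. Choose $p_i\in\TB$ in the orbit of $o_i$, and let $\Lambda$ consist of the restrictions to $\TB$ of the elements preserving $\TB$.
\end{proof}

\subsection{Reduction to two generators}

\begin{thm}\label{germthm}
For every countable family $(G_i)$ of countable subgroups of $\GS_\g$, there is $f\in\Diff(\TB)$ for which $\FF_f$ has distinct leaves whose holonomy groups, in suitable transverse coordinates, are the $G_i$.

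Consequently the towers of isotropy groups of the groupoids $\HH^k(\FF)$, for codimension $q$ foliations of closed manifolds, are exactly the towers formed by a countable subgroup of $\GS_\g$ and its images in the $\GS_k$.
\end{thm}

\begin{proof}
Take $\Lambda$ and the $p_i$ from Lemma \ref{dense}, and put $Y=\bigcup_i\Lambda p_i$. Call a pair $(f,D)$ \emph{admissible} if $f$ is an orientation-reversing diffeomorphism, $D$ is a finite disjoint union of embedded closed balls whose boundaries miss $Y$, and $f$ agrees on each ball with an element of $\Lambda$. Then $D\neq\TB$, and $(f^{-1},f(D))$ is also admissible. An \emph{extension} of $(f,D)$ is an admissible pair $(f',D')$ with $D\subset D'$ and $f'=f$ on $D$.

We use the following gluing fact. Fix $n\geq1$ and a neighbourhood of a point $x$. If the $n$-jet of a map $\theta$ at $x$ is close to that of $f$, then a $C^n$-small change of $f$ in that neighbourhood makes it equal to $\theta$ near $x$. Indeed, one first corrects the $n$-jet using a fixed cutoff, and then cuts off the remainder, which vanishes to order $n+1$, at a sufficiently small scale.

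We show that, for any $n$, each of the following can be achieved by an extension that changes $f$ arbitrarily little in $C^n$.
\begin{enumerate}
\item[(a)] A given $y\in Y$ belongs to $D$.
\item[(b)] A given $y\in Y$ belongs to $f(D)$.
\item[(c)] A given $g\in\Lambda$ fixing $p_i$ agrees near $p_i$ with a word in $R$ and $f$, whose walk from $p_i$ has all its edges in the interior of $D$.
\end{enumerate}
For (a), if $y\notin D$, glue in at $y$ an element of $\Lambda$ close to $f$. Then add a small ball about $y$ whose boundary misses the countable set $Y$. For (b), do the same for the inverse pair.

For (c), choose an open ball $O$ whose closure misses $D$. Apply Lemma \ref{create} with $v=[p_i]$ and the $n$-jet of $g_{p_i}$. Multiply the perturbation by a fixed cutoff equal to $1$ on $O$ and to $0$ on $D$. We obtain a diffeomorphism $f'$ and a cycle with distinct edges $x_0,\dots,x_m\in O$.

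For a word $u$ in two letters, write $u_\lambda$ for its value at $R$ and $\lambda$. The cycle gives an integer $l$ and a word $u$ such that $R^l(p_i)=x_0$, the walk of $u_{f'}$ from $f'(x_0)$ crosses $x_1,\dots,x_m$, and $u_{f'}f'R^l$ has the same $n$-jet as $g$ at $p_i$. Choose disjoint closed balls $B_j\subset O\setminus\{x_0\}$ centred at the $x_j$, $1\leq j\leq m$, with boundaries missing $Y$. For $\lambda\in\Lambda$ put
\[
\theta=u_\lambda^{-1}gR^{-l}\in\Lambda.
\]
As $\lambda\to f'$, the $n$-jet of $\theta$ at $x_0$ tends to that of $f'$. So a $C^n$-small change of $f'$ in $O$ gives a map $f''$ that equals $\lambda$ on the $B_j$ and equals $\theta$ near $x_0$. For $\lambda$ close to $f'$, the walk of $u_\lambda$ from $\theta(x_0)$ has its edges in the interiors of the $B_j$. Hence $u_{f''}f''R^l=g$ near $p_i$. Adding the $B_j$ and a suitable small ball about $x_0$ to $D$ achieves (c).

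Start with a reflection and $D=\emptyset$. Meet these countably many requirements in turn, with changes so small that the maps converge in $C^\infty$ to a diffeomorphism $f$. By (a) and (b), the germs of $f$ and $f^{-1}$ at points of $Y$ are germs of elements of $\Lambda$. So the $p_i$ lie in distinct orbits of $\langle R,f\rangle$, and each holonomy germ at $p_i$ comes from the stabiliser of $p_i$ in $\Lambda$. By (c), all the germs of that stabiliser occur.

The last assertion follows from Example \ref{frame} and the countability of holonomy groups.
\end{proof}

\section{The hierarchy in codimension one}\label{codimone}

\begin{thm}\label{finite}
Let $\FF$ be a codimension one foliation of a closed manifold $M$, with $1\notin\JS(\FF)$ and $\infty\notin\JS(\FF)$. Then only finitely many leaves have nontrivial holonomy, and on each of them all the nontrivial holonomy germs have the same order. In particular $\JS(\FF)$ is finite.
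\end{thm}

These hypotheses are in force throughout this section. We say that a leaf \emph{has holonomy} if its holonomy group is nontrivial.

\subsection{Displacement along a transverse flow}

All holonomy germs have derivative $1$, so the leaves lift to the transverse orientation cover with unchanged holonomy. We may therefore assume that there is a flow $\psi_t$ transverse to $\FF$. Fix a Riemannian metric on $M$.

Let $\gamma:[0,1]\to M$ be a piecewise smooth leafwise path. The condition that $s\mapsto\psi_{\tau(s)}(\gamma(s))$ be leafwise is an ordinary differential equation for $\tau$. Any solution that stays bounded exists on all of $[0,1]$. We call the resulting path the \emph{displacement} of $\gamma$ by $\tau(0)$, and set $h_\gamma(\tau(0))=\tau(1)$. Thus $h_\gamma$ is an increasing diffeomorphism between open intervals containing $0$, and it represents the holonomy of $\gamma$. If $\gamma'$ is the displacement of $\gamma$ by $t$, then $h_{\gamma'}(t')=h_\gamma(t+t')-h_\gamma(t)$.

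If $\gamma$ is a loop, the germ of $h_\gamma$ at any fixed point is therefore the holonomy of a loop. At a non-isolated fixed point this germ has the Taylor series of the identity, so it is trivial. Since the domain is connected, we conclude:
\begin{equation}\label{isolated}
\text{for a loop $\gamma$, either $h_\gamma=\id$ or all the fixed points of $h_\gamma$ are isolated.}
\end{equation}

For $x$ in a leaf $L$, put $\ell(x)=\inf\{t>0:\psi_t(x)\in L\}\in[0,\infty]$. Displaced paths are leafwise, so
\begin{equation}\label{gap}
\ell(\gamma(1))=h_\gamma\big(\ell(\gamma(0))\big)\quad\text{whenever the right side is defined.}
\end{equation}

The first assertion of the next lemma is the known fact that a resilient leaf forces linear holonomy. We include the averaging proof; compare \cite{sacksteder,dkn}.

\begin{lemma}\label{proper}
On a leaf with holonomy, $\ell>0$. Moreover, if $\gamma$ is a leafwise loop at any $x\in M$ and $a<b$ are consecutive fixed points of $h_\gamma$, then the leaf through $\psi_b(x)$ contains no $\psi_t(x)$ with $a<t<b$.
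\end{lemma}

\begin{proof}
Let $L$ have holonomy, and let $x\in L$. By \eqref{isolated}, some loop at $x$ has holonomy $u$ with $0<u(t)<t$ on an interval $(0,\varepsilon]$. Suppose that $\psi_c(x)\in L$ for some $0<c<\varepsilon$, and let $\sigma$ be a path in $L$ from $x$ to $\psi_c(x)$. For large $N$, the maps $u_0=u^N$ and $u_1=c+h_\sigma\circ u^N$ send $I=[0,\varepsilon]$ onto disjoint subintervals of $I$.

Choose $i_1,\dots,i_n\in\{0,1\}$ independently and uniformly, and put $I_j=u_{i_j}\cdots u_{i_1}(I)$. By disjointness, the mean length of $I_j$ is at most $2^{-j}\varepsilon$. So for some choice we have $\sum_{j<n}|I_j|+2^n|I_n|\leq3\varepsilon$. Let $W=u_{i_n}\cdots u_{i_1}$, and let $C_0$ bound $|(\log u_i')'|$ on $I$. The oscillation of $\log W'$ is at most $3\varepsilon C_0$, whence
\[
W'\leq3\cdot2^{-n}e^{3\varepsilon C_0}<1
\]
for large $n$. The germ of $W$ at its fixed point is the holonomy of a loop made of displaced paths. This contradicts $1\notin\JS(\FF)$.

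For the second assertion, note that the leaf through $\psi_b(x)$ has holonomy. If it contained such a $\psi_t(x)$, iterating $h_\gamma$ or its inverse would give such times $t$ increasing to $b$. This contradicts the first assertion for the reversed flow.
\end{proof}

\begin{lemma}\label{oneorder}
All the nontrivial holonomy germs of a given leaf have the same order.
\end{lemma}

\begin{proof}
Suppose that two loops at $x$ have nontrivial holonomies $u$ and $v$, with $v$ of higher order than $u$. Inverting if necessary, assume that $u(t)<t$ and $v(t)<t$ on $(0,\varepsilon]$. For large $m$ we have $v^m(\varepsilon)<u(\varepsilon)$. On the other hand, comparing orders gives $v^m(t)>u(t)$ for small $t>0$. Let $b$ be the least positive solution of $v^m(b)=u(b)$. Then $0$ and $b$ are consecutive fixed points of $u^{-1}v^m$, while $0<u(b)<b$. This contradicts Lemma \ref{proper}.
\end{proof}

\subsection{Leaves with a long gap}

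By compactness there are $\delta_0>0$ and $C>1$ such that, for every leafwise path $\sigma$ of length at most $1$, the map $h_\sigma$ is defined on $[-\delta_0,\delta_0]$ and satisfies $C^{-1}\leq h_\sigma'\leq C$ and $|(\log h_\sigma')'|\leq C$ there. Put $m=\min(\ell,\delta_0)$. Then $m(y)\geq m(x)/C$ whenever $x$ and $y$ are at leafwise distance at most $1$. We compose paths from right to left.

\begin{lemma}\label{distortion}
Let $p$ be a point of a leaf $L$ with $\ell(p)>0$. There are $\eta>0$ and $K>1$ with the following property. Let $\gamma$ be a minimising geodesic of $L$ starting at $p$, followed by a leafwise path of length at most $1$, and let $y$ be its endpoint. Then $h_\gamma$ is defined on $[-\eta,\eta]$, and $K^{-1}m(y)\leq h_\gamma'\leq Km(y)$ there.
\end{lemma}

\begin{proof}
The function $m$ is positive on $L$. If $(x_j)$ is a $1$-separated family in $L$, then $(z,t)\mapsto\psi_t(z)$ is injective on
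\[
\bigcup_jB_L(x_j,1/2)\times(0,m(x_j)/C),
\]
by the definition of $\ell$. Its Jacobian and the volumes of these balls are bounded below. Since $M$ has finite volume, $\sum_jm(x_j)$ is bounded independently of the family.

Divide $\gamma$ into pieces $\gamma_1,\dots,\gamma_n$ of length at most $1$, at points $p=x_0,\dots,x_n=y$ of which all but the last two are $1$-separated. Then $\sum_jm(x_j)$ is bounded independently of $\gamma$. There is a uniform constant $C'$ such that
\[
\Big|\log h_{\gamma_j}'(0)-\log\frac{m(x_j)}{m(x_{j-1})}\Big|\leq C'm(x_{j-1}).
\]
If $m(x_{j-1})<\delta_0/C$, this follows from \eqref{gap} and the mean value theorem. Otherwise it holds because the left side is at most $2\log C$.

Let $H_j=h_{\gamma_j}\cdots h_{\gamma_1}$ and $D_j=H_j'(0)$. Summing the last inequality shows that $D_j/m(x_j)$ lies between two positive constants independent of $\gamma$ and $j$. In particular $\sum_{j=0}^nD_j\leq K_0$ for a constant $K_0$.

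Choose $\eta$ with $2\eta K_0\leq\min(\delta_0,C^{-1}\log2)$. We show inductively that $H_j$ is defined on $[-\eta,\eta]$, with $D_j/2\leq H_j'\leq2D_j$. If this holds for all $i<j$, then $|H_i|\leq2\eta D_i\leq\delta_0$ on that interval. So $H_j$ is defined there, and
\[
|\log H_j'-\log D_j|\leq C\sum_{i<j}2\eta D_i\leq\log2.
\]
The case $j=n$ gives the lemma.
\end{proof}

\begin{lemma}\label{long}
For each $\delta>0$, only finitely many leaves with holonomy contain a point at which $\ell\geq\delta$.
\end{lemma}

\begin{proof}
Suppose that there are distinct leaves $L_n$ with holonomy and points $p_n\in L_n$ with $\ell(p_n)\geq\delta$. We may assume that $p_n\to p$. Sliding along plaques and decreasing $\delta$, we may also assume that $p_n=\psi_{t_n}(p)$, where the $t_n$ are distinct and tend to $0$. Let $L$ be the leaf through $p$.

First, $\ell(p)\geq\delta$. Otherwise there is a path $\gamma$ in $L$ from $p$ to some $\psi_t(p)$ with $0<t<\delta$. Then $p_n$ returns to $L_n$ at the time $t+h_\gamma(t_n)-t_n$, which lies in $(0,\delta)$ for large $n$.

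Next we show that $L$ has no holonomy. For each $x\in L$ choose a minimising geodesic $\alpha_x$ from $p$ to $x$. Consider the loops $\beta=\alpha_y^{-1}\sigma\alpha_x$, where $\sigma$ is a path in $L$ of length at most $1$ from $x$ to $y$. This family is closed under inversion. By Lemma \ref{distortion}, each $h_\beta$ is defined on $V=[-\eta/K^2,\eta/K^2]$ and satisfies $|h_\beta(t)|\leq K^2|t|$ there.

For large $n$ we thus have $h_\beta(t_n)<t_n+\delta$. Since $\ell(p_n)\geq\delta$, it follows that $h_\beta(t_n)\leq t_n$. The same holds for $\beta^{-1}$, so $h_\beta(t_n)=t_n$. By \eqref{isolated}, $h_\beta=\id$, so $h_\sigma h_{\alpha_x}=h_{\alpha_y}$ on $V$. By induction on length, for every path $\gamma$ in $L$ from $p$ to a point $y$, the map $h_\gamma$ is defined on $V$ and equals $h_{\alpha_y}$ there. Hence $L$ has no holonomy, and for all such paths
\begin{equation}\label{bounded}
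|h_\gamma(t)|\leq K\delta_0|t|,\qquad t\in V.
\end{equation}

Finally, fix $n$ with $t_n\in V$ and $(1+K\delta_0)|t_n|<\delta$, and let $\gamma$ be any leafwise loop at $p_n$. Displace $\gamma$ by $-t_n$. As long as the solution $\tau$ exists, it defines a path $\tilde\gamma$ in $L$ starting at $p$, and $-\tau(s)=h_{\tilde\gamma|[0,s]}(t_n)$. By \eqref{bounded} the solution is bounded, so it exists throughout.

The endpoint of $\tilde\gamma$ is $\psi_r(p)$, where $r=t_n+h_\gamma(-t_n)$ satisfies $|r|<\delta$. Since $\ell(p)\geq\delta$, we obtain $h_\gamma(-t_n)\leq-t_n$. The same holds for $\gamma^{-1}$, so there is equality and $\tilde\gamma$ is a loop. As $L$ has no holonomy, $h_\gamma$ is the identity near $-t_n$, and hence everywhere by \eqref{isolated}. So $L_n$ has no holonomy, a contradiction.
\end{proof}

\subsection{Leaves with only short gaps}

\begin{lemma}\label{short}
Let $L$ be a leaf with holonomy on which $\ell\leq\varepsilon<\infty$. There is $x\in L$ such that:
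\begin{enumerate}
\item each subinterval of $[0,1]$ of length greater than $\varepsilon$ contains a $t$ with $\psi_t(x)\in L$;
\item the arc $\psi_{[0,1]}(x)$ meets only finitely many leaves with holonomy.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{gap} and the bound on $\ell$, every path $\gamma$ in $L$ can be displaced by $\ell(\gamma(0))$. So the points $\psi_{\ell(x)}(x)$, $x\in L$, lie on a single leaf $L'$. This leaf has holonomy by \eqref{isolated}.

Suppose that $L'\neq L$. Then there are times $t_j$, strictly decreasing to $\ell(x)$, with $\psi_{t_j}(x)\in L$. The flow line of $x$ meets $L'$ at the times $t_j+\ell(\psi_{t_j}(x))\in(t_j,t_{j-1}]$. So $\ell$ vanishes at a point of $L'$, contrary to Lemma \ref{proper}. Therefore $L'=L$.

Each $x\in L$ thus has successive return times $0=s_0(x)<s_1(x)<\cdots$ to $L$, with differences at most $\varepsilon$. Holonomy along paths in $L$ preserves each $s_j$, as in \eqref{gap}. Put $s_\infty=\lim_js_j$. If $s_\infty\leq1$ on all of $L$, then displacement by $s_\infty$ stays bounded along any path in $L$, by continuous dependence on the initial condition. For every loop $\gamma$ at $x$, the point $s_\infty(x)$ is then a non-isolated fixed point in the domain of $h_\gamma$. This is impossible since $L$ has holonomy. So we can choose $x$ with $s_\infty(x)>1$, and item 1 follows.

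The interval $[0,1]$ is covered by finitely many of the intervals $[s_j(x),s_{j+1}(x)]$. For item 2 it therefore suffices to treat an arc $\psi_{[0,\ell(z)]}(z)$ with $z\in L$. The loops at $z$ define a group $G$ of increasing diffeomorphisms of $[0,\ell(z)]$. By \eqref{isolated}, a nontrivial element has finitely many fixed points $0=b_0<\dots<b_r$. If $G$ fixed $b_{i-1}$ but not $b_i$, some element would send $b_i$ into $(b_{i-1},b_i)$, contradicting Lemma \ref{proper}. So all nontrivial elements of $G$ have the same finite fixed set.

Let $0<t<\ell(z)$, and let $\gamma$ be a loop at $\psi_t(z)$ with nontrivial holonomy. Its displacement $\tilde\gamma$ by $-t$ lies in $L$. The corresponding solution satisfies $0<-\tau(s)<\ell(\tilde\gamma(s))\leq\varepsilon$, so it exists throughout. Both $t$ and $-\tau(1)$ are the first time at which the backward flow line of $\psi_t(z)$ meets $L$. Hence they are equal, and $\tilde\gamma$ is a loop at $z$. Its holonomy is a nontrivial element of $G$ fixing $t$, so $t$ belongs to the finite set just found.
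\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
In view of Lemma \ref{oneorder}, we need only exclude an infinite sequence of distinct leaves $L_n$ with holonomy. For such a sequence, Lemma \ref{long} gives $\sup_{L_n}\ell\to0$. Take $x_n\in L_n$ as in Lemma \ref{short}, and pass to a subsequence converging to a point $x$.

In a foliated chart about $x$, there is a fixed open interval of plaques that are all crossed by $\psi_{[0,1]}(x_n)$ for all large $n$. By item 1 of Lemma \ref{short}, $L_n$ contains one of these plaques for all large $n$. So a single arc $\psi_{[0,1]}(x_n)$ meets infinitely many leaves with holonomy. This contradicts item 2.
\end{proof}

\section{The classification of jump sets}\label{final}

\begin{thm}\label{classification}
Let $q\geq1$ and $S\subset\{1,2,\dots\}\cup\{\infty\}$.
\begin{enumerate}
\item There is a codimension $q$ foliation $\FF$ of $\Sigma\times\TB^q$, with all leaves dense, for which $\JS(\Fr(\FF))=S$.
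\item There is a codimension $q$ foliation $\FF$ of a closed manifold with $\JS(\FF)=S$ if and only if $q\geq2$, or $S$ is finite, or $1\in S$, or $\infty\in S$. The manifold can then be taken to be $\Sigma\times\TB^q$.
\item In both items, the example can be taken real analytic if and only if $\infty\notin S$.
\end{enumerate}
\end{thm}

\begin{proof}
The conditions in items 2 and 3 are necessary by Theorem \ref{finite} and Proposition \ref{basic} respectively. All our examples are suspensions over $\Sigma$ of at most two diffeomorphisms of a torus, each isotopic to the identity. Taking the product with the trivial action on another torus raises the codimension and preserves the jump set. Put $S^+=\{1\}\cup\{k+1:k\in S\}$.

\emph{Case 1: $1\in S$.} Apply Theorem \ref{jetthm} with $I=S$ and one jet for each index. For finite $k$ take the $k$-jet of $(t_1+t_1^k,t_2,\dots,t_q)$. For $k=\infty$ take the identity of $\GS_\infty$. The holonomy group of $L_k$ is infinite cyclic, and its nontrivial elements have order $k$. On the other leaves all nontrivial holonomy germs have order $1$. So $\JS(\FF_f)=S$, all leaves are dense, and $f$ is analytic if $\infty\notin S$.

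For arbitrary $S$, applying this case to $S^+$ and using \eqref{shift} proves item 1 and its analytic version.

\emph{Case 2: $S$ is finite or $\infty\in S$.} The trivial action realises the empty set. Otherwise we suspend the time one map $u$ of a vector field $\xi$ on the circle that has a zero. For $n\neq0$, the fixed points of $u^n$ are the zeros of $\xi$. The germ of $u^n$ at a zero is trivial if $\xi$ vanishes nearby, and otherwise its order is the order of vanishing of $\xi$.

If $\infty\notin S$, take the analytic field
\[
\xi(x)=\prod_{k\in S}\sin^k2\pi(x-x_k),
\]
with distinct $x_k\in(0,1/2)$. If $\infty\in S$, choose disjoint closed arcs $I_k$, $k\in S$, and fields $\xi_k$ supported on them. In the interior of its arc, let $\xi_k$ have a single zero, of order $k$, if $k$ is finite, and no zero if $k=\infty$. Put $\xi=\sum_kc_k\xi_k$, where the $c_k>0$ are small enough for convergence in $C^\infty$. Outside the interiors of the arcs $\xi$ vanishes to infinite order, and its germs at the ends of $I_\infty$ are nonzero. In both cases the jump set is $S$.

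\emph{Case 3: $q\geq2$ and $\infty\notin S$.} By Case 1 there is an orientation-preserving analytic diffeomorphism $f$ of the circle with $\JS(\FF_f)=S^+$. For $c\neq0$, the chain rule shows that
\[
\hat u(x,y)=\big(u(x),\ y+c\log u'(x)\big)
\]
defines an analytic action of $\langle R,f\rangle$ on $\TB^2$. Each nontrivial $u$ has finitely many fixed points, and the group is countable. We may therefore choose $c$ so that $c\log u'(x)\notin\ZB$ whenever $u(x)=x$ and $u'(x)\neq1$.

The point $(x,y)$ is then fixed by $\hat u$ exactly when $u(x)=x$ and $u'(x)=1$. For nontrivial $u$, the germ of $u$ at such an $x$ is $t+bt^{k+1}+\cdots$ with $b\neq0$ and $k\in S$, and every $k\in S$ occurs. The germ of $\hat u$ at $(x,y)$ is
\[
(t,s)\longmapsto\big(t+bt^{k+1}+\cdots,\ s+c(k+1)bt^k+\cdots\big),
\]
which has order $k$. The suspension of this action is a real analytic foliation of codimension two with jump set $S$.
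\end{proof}

\end{document}
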